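\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XXX}{\mathscr{X}}
\newcommand{\YYY}{\mathscr{Y}}
\newcommand{\AAA}{\mathscr{A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title{Toric stacks and the invariant volume form}
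\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M25, 14A20}

\begin{abstract}
We give a short proof of Iwanari's theorem that smooth separated Deligne--Mumford torus embeddings form a 2-category equivalent to the category of stacky fans. The proof has two parts. Morphisms are classified by pulling back boundary divisors. Objects are classified by one Jacobian computation, whose only input is that the invariant volume form has a pole along each boundary divisor. We use no form of Sumihiro's theorem, no purity or slice theorem, and no logarithmic structures. The argument works over every field of characteristic zero and needs no hypothesis on the coarse moduli space.
\end{abstract}

\maketitle

\section{Introduction and main results}

Toric varieties and their equivariant morphisms are described by fans. Iwanari \cite{I1} extended this description to smooth Deligne--Mumford stacks, and the purpose of this paper is to prove his theorem by elementary means.

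Let $k$ be a field of characteristic zero. We study triples $(\XX,T,a)$, where $\XX$ is a smooth separated Deligne--Mumford stack of finite type over $k$, subject to the following conditions.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $T$ is a split torus, embedded in $\XX$ as a dense open substack.
\item $a:\XX\times T\to\XX$ is an action extending the multiplication of $T$.
\item $\XX$ has a scheme as its coarse moduli space.
\end{enumerate}
Following \cite{I1}, we call these \emph{toric triples}. A 1-morphism $(\XX,T,a)\to(\XX',T',a')$ is a morphism $f:\XX\to\XX'$ which restricts to a homomorphism $\varphi:T\to T'$ and is \emph{equivariant}, meaning that $f\circ a\cong a'\circ(f\times\varphi)$. The 2-morphisms are all isomorphisms between 1-morphisms.

\begin{Theorem}\label{main}
The 2-category of toric triples over $k$ is equivalent to the 1-category of stacky fans $($Definition~\ref{stfan}$)$.
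\end{Theorem}

For algebraically closed $k$ this is \cite[Theorem 1.1]{I1}. A stacky fan $(\Sigma,\Sigma^0)$ gives a toric triple $\YYY_{(\Sigma,\Sigma^0)}$ by a quotient construction recalled in Section~2. So there are two problems: to find the morphisms between these triples, and to show that there are no other triples. The next two theorems solve them.

\begin{Theorem}\label{morph}
Restriction to the tori is an equivalence from the groupoid of 1-morphisms $\YYY_{(\Sigma,\Sigma^0)}\to\YYY_{(\Delta,\Delta^0)}$ to the set of morphisms of stacky fans $(\Sigma,\Sigma^0)\to(\Delta,\Delta^0)$.
\end{Theorem}

\begin{Theorem}\label{char}
Let $(\XX,T,a)$ satisfy \textup{(i)} and \textup{(ii)}. There is a unique stacky fan $(\Sigma,\Sigma^0)$ in the cocharacter lattice of $T$ for which the identity of $T$ extends to an equivariant isomorphism $\XX\cong\YYY_{(\Sigma,\Sigma^0)}$. In particular, \textup{(iii)} follows from \textup{(i)} and \textup{(ii)}.
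\end{Theorem}

The substance lies in Theorem~\ref{char}. The earlier proofs known to us first determine the local structure of $\XX$. Those of \cite{I1} and \cite{FMN} apply Sumihiro's theorem to the coarse space, and then study the coarse moduli map by logarithmic purity or by canonical and root stacks. Those of \cite{GS} and \cite{GM} rest on an \'etale slice theorem and an analysis of stabilizers.

Our point is that information in codimension one is enough. The boundary divisors $D_1,\dots,D_n$ define a $\GG_m^n$-torsor $\PP\to\XX$ and a birational morphism $\PP\to\Aff^n\times T$. The Jacobian divisor of this morphism is the pull-back of
\[
D_1+\dots+D_n+\dv\omega,
\]
where $\omega$ is the invariant volume form of $T$. A Jacobian divisor is effective, while $\omega$ has a pole along every $D_i$. So this divisor is zero and the morphism is \'etale. Being separated and birational, it is an open immersion, and this is the required quotient presentation of $\XX$. We never need to know in advance that the boundary has normal crossings, that the stabilizers are abelian, or that the coarse space is toric.

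Section~2 contains the construction of $\YYY_{(\Sigma,\Sigma^0)}$ and its mapping property. Theorem~\ref{morph} is proved in Section~3, and Theorems~\ref{char} and~\ref{main} in Section~4. In Section~5 we pass to the logarithmic models of \cite{I1} and explain what is taken from earlier work.

\medskip
\noindent{\bf Notations and conventions}
\begin{enumerate}
\item \emph{Tori and fans.} $N$ is a lattice of rank $d$ with dual $M$, and $T=\Spec k[M]$ has characters $\chi^m$. We identify elements of $N$ with one-parameter subgroups, and homomorphisms of lattices with homomorphisms of tori. Fans are finite. The toric variety $X_\Sigma$ is the separated scheme glued from the $U_\sigma=\Spec k[\sigma^\vee\cap M]$, with $U_\sigma\cap U_\tau=U_{\sigma\cap\tau}$ \cite[\S1.4]{F}. We write $\NN=\ZZ_{\ge0}$.

\item \emph{Algebraic stacks.} We follow \cite{LM}. Divisors, vector fields and forms on a smooth Deligne--Mumford stack are computed on \'etale charts; in particular prime divisors are Cartier. We use three standard facts. The diagonal of a separated Deligne--Mumford stack is finite. An \'etale monomorphism is an open immersion. If a finite \'etale group scheme $\mu$ acts on an affine $k$-variety $\Spec R$, then $[\Spec R/\mu]$ is a separated Deligne--Mumford stack with coarse space $\Spec R^\mu$, compatibly with restriction to open subsets of $\Spec R^\mu$.
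\end{enumerate}

\section{Preliminaries}

\subsection{Definitions}

\begin{Definition}[\cite{I1}]\label{stfan}
A \emph{stacky fan} in $N$ consists of a simplicial fan $\Sigma$ in $N_\RR$ and a subset $\Sigma^0\subset|\Sigma|\cap N$ such that, for each $\sigma\in\Sigma$, the set $\sigma\cap\Sigma^0$ is a submonoid isomorphic to $\NN^{\dim\sigma}$ and contains a positive multiple of every element of $\sigma\cap N$. A \emph{morphism} to a stacky fan $(\Delta,\Delta^0)$ in $N'$ is a homomorphism $N\to N'$ carrying each cone of $\Sigma$ into a cone of $\Delta$, and $\Sigma^0$ into $\Delta^0$.
\end{Definition}

By a \emph{complex} on $\{1,\dots,n\}$ we mean a family $K$ of subsets which contains $\emptyset$ and all singletons and is closed under taking subsets. For a complex $K$, a tuple $b=(b_1,\dots,b_n)\in N^n$ and $c\in\NN^n$, put
\[
b(c)=\sum_i c_ib_i,\qquad \NN^K=\{c\in\NN^n\mid \supp c\in K\}.
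\]

A stacky fan with rays $\rho_1,\dots,\rho_n$ gives a pair $(b,K)$ as follows. The vector $b_i$ is the generator of $\rho_i\cap\Sigma^0$, and $I\in K$ if the $\rho_i$ with $i\in I$ are the rays of a cone $\sigma_I\in\Sigma$. The $|I|$ generators of the monoid $\sigma_I\cap\Sigma^0$ span the cone $\sigma_I$, so they lie one on each ray. Hence
\begin{equation}\label{net}
\sigma_I\cap\Sigma^0=\sum_{i\in I}\NN b_i,\qquad \Sigma^0=b(\NN^K).
\end{equation}

\begin{Lemma}\label{inj}
A pair $(b,K)$ comes from a stacky fan if and only if $c\mapsto b(c)$ is injective on $\NN^K$.
\end{Lemma}

\begin{proof}
For a stacky fan, $b(c)$ lies in the relative interior of $\sigma_{\supp c}$. So $b(c)$ determines $\supp c$, and then $c$ by linear independence.

Conversely, assume injectivity. By clearing denominators, it holds also for non-negative rational coefficients. Let $I\in K$. Separating the positive and negative terms of a linear relation shows that the $b_i$ with $i\in I$ are independent, so they span a simplicial cone $\sigma_I$. For $I,J\in K$, injectivity shows that every rational point of $\sigma_I\cap\sigma_J$ lies in $\sigma_{I\cap J}$. These two rational cones are therefore equal, and the $\sigma_I$ form a fan. For the same reason $\sigma_I\cap b(\NN^K)=\sum_{i\in I}\NN b_i$.
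\end{proof}

\subsection{Quotient stacks and torus actions}

Let $b\in N^n$ be arbitrary. Put $G=\GG_m^n$, define $\beta:G\to T$ by $\beta(g)=\prod_i b_i(g_i)$, and set
\[
\AAA_b=[(\Aff^n\times T)/G],\qquad g\cdot(x,y)=(gx,\beta(g)^{-1}y).
\]
The map $(x,y)\mapsto\beta(x)y$ identifies the dense open substack $[(G\times T)/G]$ with $T$. Its complement is the union of the divisors $H_i=\{x_i=0\}$. Translation of $y$ gives an action of $T$ on $\AAA_b$ which extends the multiplication of $T$ and preserves each $H_i$.

Let $O_I\subset\Aff^n$ be the locus where $x_i=0$ exactly for $i\in I$. If $K$ is a complex, then $Z_K=\bigcup_{I\in K}O_I$ is open, and we put
\[
\YYY_{b,K}=[(Z_K\times T)/G]\subset\AAA_b.
\]
When $(b,K)$ comes from a stacky fan $(\Sigma,\Sigma^0)$, we denote this stack by $\YYY_{(\Sigma,\Sigma^0)}$.

\begin{Lemma}\label{ext}
Let $S$ be a smooth Deligne--Mumford stack of finite type, $S^\circ$ a dense open substack, and $\varphi:S^\circ\to T$ a morphism. Then $f\mapsto(f^*H_i)_i$ is an equivalence from the groupoid of morphisms $f:S\to\AAA_b$ extending $\varphi$ to the set of tuples $(E_1,\dots,E_n)$ of effective divisors on $S$, disjoint from $S^\circ$, such that
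\begin{equation}\label{div}
\dv(\varphi^*\chi^m)=\sum_i\langle m,b_i\rangle E_i\qquad\text{for all }m\in M.
\end{equation}
The morphism $f$ factors through $\YYY_{b,K}$ if and only if $\{i\mid s\in E_i\}\in K$ for every point $s$ of $S$.
\end{Lemma}

\begin{proof}
By the definition of a quotient stack, a morphism $S\to\AAA_b$ consists of line bundles $L_i$, sections $s_i$ of $L_i$, and nowhere vanishing sections $y_m$ of $\bigotimes_iL_i^{-\langle m,b_i\rangle}$ which are multiplicative in $m$. It extends $\varphi$ exactly when the $s_i$ have no zeros on $S^\circ$ and
\[
\varphi^*\chi^m=y_m\prod_i s_i^{\langle m,b_i\rangle}.
\]
In that case $(L_i,s_i)$ is isomorphic, in a unique way, to $(\OO(E_i),1)$ with $E_i=\dv s_i$. The displayed equation then determines $y_m$ as a rational section. This section is regular and nowhere vanishing if and only if \eqref{div} holds. The last assertion is the definition of $Z_K$.
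\end{proof}

A prime divisor contained in $\XX\setminus T$ will be called a \emph{boundary divisor}.

\begin{Lemma}\label{equiv}
Let $(\XX,T,a)$ satisfy \textup{(i)} and \textup{(ii)}.
\begin{enumerate}
\item Every boundary divisor $D$ satisfies $a^*D=D\times T$.
\item Let $b'$ be a tuple in a lattice $N'$ with torus $T'$. Every morphism $f:\XX\to\AAA_{b'}$ extending a homomorphism $\varphi:T\to T'$ is equivariant.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The automorphism $(a,\mathrm{pr}_2)$ of $\XX\times T$ preserves $T\times T$, so it permutes the prime divisors in the complement. Thus $a^*D=D'\times T$ for a boundary divisor $D'$. Restriction to $\XX\times\{1\}$ gives $D'=D$.

(2) Each $f^*H'_j$ is a sum of boundary divisors. So by (1) both $f\circ a$ and $a'\circ(f\times\varphi)$ pull $H'_j$ back to $f^*H'_j\times T$. They agree on $T\times T$, and Lemma~\ref{ext} shows that they are isomorphic.
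\end{proof}

\subsection{The coarse moduli space}

The following is known (cf.\ \cite{BCS}, \cite{P}); we include the short proof.

\begin{Proposition}\label{triple}
For a stacky fan, $\YYY=\YYY_{(\Sigma,\Sigma^0)}$ is a toric triple, and the identity of $T$ extends to a coarse moduli map $\YYY\to X_\Sigma$.
\end{Proposition}

\begin{proof}
By construction $\YYY$ is smooth, is of finite type, and satisfies (i) and (ii). It is covered by the open substacks $\YYY_I=\{x_j\ne0\text{ for }j\notin I\}$ with $I\in K$. Using $G$ to make these $x_j$ equal to $1$, we get $\YYY_I=[(\Aff^I\times T)/\GG_m^I]$. The kernel $\mu_I$ of $\beta|_{\GG_m^I}$ is finite, because the $b_i$ with $i\in I$ are independent. It is \'etale because $k$ has characteristic zero. If $T''$ is a subtorus complementary to $\beta(\GG_m^I)$, then
\[
\YYY_I\cong[(\Aff^I\times T'')/\mu_I].
\]
So $\YYY_I$ is a separated Deligne--Mumford stack whose coarse space is the spectrum of its ring of functions. That ring is spanned by the $\GG_m^I$-invariant monomials $\chi^m(y)\prod_{i\in I}x_i^{\langle m,b_i\rangle}$ with all $\langle m,b_i\rangle\ge0$. It is thus $k[\sigma_I^\vee\cap M]$, and we obtain coarse moduli maps $\YYY_I\to U_{\sigma_I}$.

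For $J\subset I$, choose $m\in M$ with $\langle m,b_i\rangle$ zero for $i\in J$ and positive for $i\in I\setminus J$. Both $\YYY_J\subset\YYY_I$ and $U_{\sigma_J}\subset U_{\sigma_I}$ are defined by $\chi^m\neq0$. Hence our maps glue to $\pi:\YYY\to X_\Sigma$ with $\pi^{-1}(U_{\sigma_I})=\YYY_I$. So $\pi$ is a separated coarse moduli map. Since $X_\Sigma$ is separated, so is $\YYY$.
\end{proof}

\section{The proof of Theorem~\ref{morph}}

Let $(b,K)$ and $(b',K')$ be the pairs attached to $(\Sigma,\Sigma^0)$ and $(\Delta,\Delta^0)$, and let $\YYY$ and $\YYY'$ be the corresponding stacks.

\begin{proof}[Proof of Theorem~\ref{morph}]
Isomorphic 1-morphisms induce the same homomorphism of tori, since $T'$ is a scheme. Fix a homomorphism $\varphi:N\to N'$. By Lemma~\ref{equiv}, every extension of $\varphi$ to a morphism $\YYY\to\YYY'$ is equivariant. So we must show that an extension exists exactly when $\varphi$ is a morphism of stacky fans, and that it is then unique up to a unique isomorphism.

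The boundary divisors of $\YYY$ are $H_1,\dots,H_n$, and $\dv\chi^m=\sum_i\langle m,b_i\rangle H_i$. Apply Lemma~\ref{ext} with $S=\YYY$ and $S^\circ=T$, writing $E_j=\sum_i c_{ij}H_i$. It identifies the groupoid of extensions with the set of families of vectors $c_i=(c_{ij})_j\in\NN^{n'}$ such that
\begin{equation}\label{matrix}
\varphi(b_i)=b'(c_i)\ \text{ for all }i,\qquad
\bigcup_{i\in I}\supp c_i\in K'\ \text{ for all }I\in K.
\end{equation}
In such a family each $c_i$ lies in $\NN^{K'}$, so there is at most one family by Lemma~\ref{inj}.

Suppose that a family exists. Given $I\in K$, let $J=\bigcup_{i\in I}\supp c_i$. Then $\varphi$ carries $\sum_{i\in I}\NN b_i$ into $\sum_{j\in J}\NN b'_j$, and $\sigma_I$ into $\sigma'_J$. By \eqref{net}, $\varphi$ is a morphism of stacky fans.

Conversely, let $\varphi$ be a morphism of stacky fans. Then $\varphi(b_i)=b'(c_i)$ for a unique $c_i\in\NN^{K'}$. Given $I\in K$, choose $J\in K'$ with $\varphi(\sigma_I)\subset\sigma'_J$. For $i\in I$ we have $\varphi(b_i)\in\sigma'_J\cap\Delta^0$, so $\supp c_i\subset J$ by \eqref{net} and uniqueness. Thus \eqref{matrix} holds.
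\end{proof}

\begin{Remark}\label{coarse}
The morphism $X_\Sigma\to X_\Delta$ induced on coarse spaces agrees with $\varphi$ on the dense torus. It is therefore the usual toric morphism attached to $\varphi$.
\end{Remark}

\section{The geometric characterization}

In this section $(\XX,T,a)$ satisfies (i) and (ii). Let $t_1,\dots,t_d$ be the characters given by a basis of $M$, and regard
\[
\omega=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}
\]
as a rational $d$-form on $\XX$. It has no zeros or poles on $T$.

\begin{Lemma}\label{pole}
For every boundary divisor $D$ we have $\ord_D\omega\le-1$.
\end{Lemma}

\begin{proof}
Differentiating $a$ in the direction of $T$ along $\XX\times\{1\}$ extends the vector fields $t_j\,\partial/\partial t_j$ to regular vector fields $\theta_1,\dots,\theta_d$ on $\XX$. By Lemma~\ref{equiv}(1), $a$ maps $D\times T$ to $D$. So the $\theta_j$ are tangent to $D$ along its smooth locus. That locus is dense in $D$, as $D$ is reduced and $k$ is perfect, and its tangent bundle has rank $d-1$. Hence $\Theta=\theta_1\wedge\dots\wedge\theta_d$ vanishes along $D$. Since $\langle\omega,\Theta\rangle=1$, we get $\ord_D\omega=-\ord_D\Theta\le-1$.
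\end{proof}

\begin{Lemma}\label{open}
Let $\PP$ be a separated Deligne--Mumford stack and $F:\PP\to V$ an \'etale morphism to a $k$-scheme. If $F$ is an open immersion on a dense open substack $\PP^\circ$, then $F$ is an open immersion.
\end{Lemma}

\begin{proof}
The diagonal $\delta:\PP\to\PP\times_V\PP$ is finite because $\PP$ is separated. It is \'etale because its source and target are \'etale over $V$. So it has a locally constant degree. The two projections to $\PP$ are open maps, so $\PP^\circ\times_V\PP^\circ$ is dense in $\PP\times_V\PP$. Over this substack $\delta$ is an isomorphism. Hence $\delta$ has degree one everywhere, and $F$ is an \'etale monomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
Let $D_1,\dots,D_n$ be the boundary divisors, and define $b_i\in N$ by
\[
\langle m,b_i\rangle=\ord_{D_i}\chi^m\qquad(m\in M).
\]
By Lemma~\ref{ext}, the identity of $T$ extends to a morphism $f:\XX\to\AAA_b$ with $f^*H_i=D_i$. It is equivariant by Lemma~\ref{equiv}.

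\smallskip
\noindent(Step 1) \emph{The morphism $f$ is an open immersion.}
It suffices to prove this for the base change
\[
F:\PP=\XX\times_{\AAA_b}(\Aff^n\times T)\longrightarrow\Aff^n\times T.
\]
Here $\PP$ is a $G$-torsor over $\XX$, so it is a smooth separated Deligne--Mumford stack of dimension $n+d$. The part of $\PP$ over $T$ is dense, and $F$ maps it isomorphically onto $G\times T$. By Lemma~\ref{open} we need only show that $F$ is \'etale.

Let $U\to\XX$ be an \'etale chart on which each $D_i$ has an equation $h_i$. These equations trivialize the $\OO(D_i)$, so they identify $\PP\times_\XX U$ with $U\times G$. In these coordinates $F$ is given by
\[
x_i=g_ih_i,\qquad \chi^m(y)=\chi^m\prod_i x_i^{-\langle m,b_i\rangle}.
\]
Let $\eta=dx_1\wedge\dots\wedge dx_n\wedge\mathrm{pr}_2^*\omega$, a nowhere vanishing form of top degree on $\Aff^n\times T$. On $U\times G$ we have $d\log\chi^m(y)\equiv d\log\chi^m$ modulo the $dx_i$. Also $dh_i\wedge\omega=0$, since $\omega$ has top degree on $U$. Therefore
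\begin{equation}\label{jac}
\begin{split}
F^*\eta&=d(g_1h_1)\wedge\dots\wedge d(g_nh_n)\wedge\omega\\
&=h_1\cdots h_n\;dg_1\wedge\dots\wedge dg_n\wedge\omega.
\end{split}
\end{equation}
The divisor of the left side is effective, because $F^*\eta$ is regular. The divisor of the right side is the pull-back of $\sum_i(1+\ord_{D_i}\omega)D_i$, whose coefficients are $\le0$ by Lemma~\ref{pole}. So this divisor is zero, and $F^*\eta$ vanishes nowhere. By the Jacobian criterion $F$ is \'etale.

\smallskip
\noindent(Step 2) \emph{The image of $f$ is $\YYY_{b,K}$ for a complex $K$.}
Since $f$ is equivariant, the open set $F(\PP)$ is stable under $G\times T$. The geometric points of each $O_I\times T$ form a single orbit. So $F(\PP)=\bigcup_{I\in K}O_I\times T$ for some non-empty family $K$. If $J\subset I$, then $O_I$ lies in the closure of $O_J$, so openness shows that $K$ is closed under taking subsets. Finally, each $i$ belongs to a member of $K$, since $f^*H_i=D_i$ is non-empty.

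\smallskip
\noindent(Step 3) \emph{The pair $(b,K)$ comes from a stacky fan.}
We check the criterion of Lemma~\ref{inj}. Let $c,c'\in\NN^K$ with $b(c)=b(c')=v$. By Lemma~\ref{ext}, the tuples of divisors $(c_i[0])_i$ and $(c'_i[0])_i$ on $\Aff^1$ define two extensions
\[
u,u':\Aff^1\longrightarrow\YYY_{b,K}\cong\XX
\]
of $v:\GG_m\to T$. As $\XX$ is separated, $\Isom(u,u')$ is finite over $\Aff^1$. Its section over $\GG_m$ extends to $\Aff^1$ by the valuative criterion of properness. Hence $u\cong u'$, and so $c=c'$.

\smallskip
This proves existence. If two stacky fans have the stated property, then by Theorem~\ref{morph} the identity of $N$ is an isomorphism between them, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Send a toric triple to the stacky fan of Theorem~\ref{char}, a 1-morphism to the induced map of cocharacter lattices, and a 2-morphism to the identity. By Theorems~\ref{morph} and~\ref{char}, this is a well-defined 2-functor and an equivalence on each groupoid of 1-morphisms. It is surjective on objects by Proposition~\ref{triple}.
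\end{proof}

\begin{Remark}
The characteristic was used twice: $k$ is perfect in Lemma~\ref{pole}, and $\mu_I$ is \'etale in Proposition~\ref{triple}. The group $\mu_I$ is the stabilizer along $O_I\times T$, so it must be \'etale if $\YYY_{b,K}$ is Deligne--Mumford. Over a perfect field of characteristic $p$, the same proof therefore identifies toric triples with those stacky fans in which, for every $I\in K$, the $b_i$ with $i\in I$ remain independent in $N/pN$. We do not address the extension to tame Artin stacks conjectured in \cite{I1}.
\end{Remark}

\section{Related works}

The proof of Theorem~\ref{main} is complete, and nothing in this section enters into it.

\medskip
\noindent\emph{Relation to} \cite{I1}, \cite{I2}.
Iwanari states his versions of Theorems~\ref{morph} and~\ref{char} for a stack $\XXX_{(\Sigma,\Sigma^0)}$, defined in \cite{I2} as a moduli stack of logarithmic structures. To compare the two models we need two properties of that construction, proved in \cite{I2} and recalled in \cite[Sections 2 and 4]{I1}. First, $\XXX_{(\Sigma,\Sigma^0)}$ is a toric triple with a coarse moduli map to $X_\Sigma$ extending the identity of $T$. Second, the generic stabilizer of the boundary divisor corresponding to $\rho_i$ has order $\ell_i$, where $b_i$ is $\ell_i$ times the primitive vector of $\rho_i$.

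\begin{Proposition}
The identity of $T$ extends to an equivariant isomorphism $\XXX_{(\Sigma,\Sigma^0)}\cong\YYY_{(\Sigma,\Sigma^0)}$.
\end{Proposition}

\begin{proof}
Theorem~\ref{char} gives such an isomorphism with some $\YYY_{(\Delta,\Delta^0)}$. Comparing coarse spaces gives $\Delta=\Sigma$. Let $b'_i$ generate $\rho_i\cap\Delta^0$. The generic stabilizer of the corresponding divisor of $\YYY_{(\Delta,\Delta^0)}$ is the kernel of $b'_i:\GG_m\to T$. This kernel has order $\ell_i$, so $b'_i=b_i$.
\end{proof}

Together with Remark~\ref{coarse}, this turns our Theorems~\ref{morph} and~\ref{char} into Theorems~1.2 and~1.3 of \cite{I1}.

\medskip
\noindent\emph{Relation to} \cite{BCS}, \cite{C}, \cite{P}.
If the $b_i$ span $N_\RR$, then $\beta$ is surjective and $\YYY_{(\Sigma,\Sigma^0)}=[Z_K/\ker\beta]$ is the stack of Borisov, Chen and Smith, who introduced stacky fans. The description of its points by line bundles and sections is due to Cox \cite{C} for smooth toric varieties; for stacks see Perroni \cite{P} and the references there. Lemma~\ref{ext} is the special case of maps which land generically in the torus. Sections~2 and~3 are an economical use of these known ideas.

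\medskip
\noindent\emph{Relation to} \cite{FMN}.
Fantechi, Mann and Nironi work over $\CC$, assume (iii), and allow a generic stabilizer. When that stabilizer is trivial, they identify $\XX$ with a root stack over the canonical stack of its toric coarse space. In our proof of Theorem~\ref{char} the coarse space of $\XX$ does not appear, and the fan is obtained last, from separatedness.

\medskip
\noindent\emph{Relation to} \cite{GS}, \cite{GM}.
The closest earlier argument is that of Geraschenko and Satriano, who treat Artin stacks and already dispense with (iii). In the smooth case they show that the morphism $[\XX/T]\to[\Aff^n/\GG_m^n]$ defined by the boundary divisors is an open immersion, and we owe this plan to them. They carry it out by means of a local structure theorem. That theorem requires an \'etale slice argument, representation theory of reductive stabilizers, and local quotient presentations of $[\XX/T]$, which are supplied in general by \cite{AHR}. Gillam and Molcho \cite{GM} deduce a stacky Sumihiro theorem from this local analysis, and use it to prove an equivalence of categories that includes singular stacks.

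These results are more general than Theorem~\ref{main}. Our contribution is that, in the setting of Theorem~\ref{main}, the whole local analysis can be replaced by Lemma~\ref{pole} and formula \eqref{jac}. The idea behind Lemma~\ref{pole}, that the vector fields of an action are tangent to the boundary, is familiar from the theory of log homogeneous and log parallelizable varieties \cite{B}, \cite{W}. There the boundary is assumed to have normal crossings, whereas here that property is a consequence of Step~1.

\end{document}
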